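# Support varieties of Specht modules for the finite general linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G=GL_n(q)$, let $k$ be an algebraically closed field of characteristic $\ell>0$ not dividing $q$, and let $e$ be the order of $q$ modulo $\ell$. We determine the support variety and the complexity of the Specht module attached to every ordinary irreducible character of $G$, with no further restriction on $n$, $q$ or $\ell$. In particular, the reduction of any lattice affording the unipotent character $\chi_\lambda$ has the full support variety of its block, and its complexity is the $e$-weight of $\lambda$. The exceptional partitions known for symmetric groups therefore have no counterpart for $GL_n(q)$. The proof uses a splitting of Green's resolution over a tensor product of Brauer tree algebras. The same method applies to symplectic, odd orthogonal and unitary groups at linear primes. It also shows that the variety of a simple unipotent $kG$-module is either that of its block or is contained in the image of a reflection arrangement.

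## Introduction

Let $G$ be a finite group and $M$ a finite dimensional $kG$-module. The complexity of $M$, introduced by Alperin and Evens [AE], is the rate of growth of its minimal projective resolution. It equals the dimension of the support variety $V_G(M)$ [Ca, AS]. Although the general theory is well developed, these invariants are known for few natural families of modules. One such family consists of the Weyl modules of a reductive group, whose varieties over the first Frobenius kernel were found in good characteristic by Nakano, Parshall and Vella [NPV].

For symmetric groups in characteristic $p$, the varieties of Young modules were computed by Hemmer and Nakano [HN], and Hecke algebra versions appear in [NX]. Specht modules are more difficult. The Georgia VIGRE group conjectured that the complexity of $S^\lambda$ is the $p$-weight of $\lambda$, except when the diagram of $\lambda$ is built from $p\times p$ squares. Hemmer [He] proved that the complexity drops for these partitions. Lim settled blocks of abelian defect, hook partitions and several other families [Li1, Li2, Li3].

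This paper solves the corresponding problem for $GL_n(q)$ in non-defining characteristic. Here James [Ja] constructed a Specht module for every ordinary irreducible character; see also [DJ, BDK]. If the character has height zero, the usual dimension argument shows that the module has the variety of its block. In positive height that argument does not apply, and to our knowledge the varieties have not been determined before. We find them in all cases (Theorem 1.2.1).

The lower bound comes from Harish-Chandra restriction to a product of groups $GL_e(q)$. The principal block of each factor has a Brauer tree with one vertex which never occurs in the restriction of a unipotent character. Consequently, one differential in each period of Green's resolution [Gr2] acts as zero, and a large Ext group splits into copies of the cohomology of a single finite complex. This is reminiscent of Shamash's change of rings theorem [Sh]. The finite complex has Euler characteristic zero, so a second argument is needed to see that it is not exact. We pass to a quotient algebra of finite global dimension, where the Murnaghan–Nakayama rule can be applied. Quotients of this kind were used to study the cohomology of $GL_n(q)$ by Cline, Parshall and Scott [CPS], and recently by Deturck [De].

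The results are stated in Section 1. Section 2 gives the upper bounds, Section 3 contains the calculation for Brauer trees, and Section 4 completes the proof of the main theorem. Classical groups are treated in Section 5 and simple modules in Section 6. Our results on simple modules are partial. We also do not settle the VIGRE conjecture itself, and Section 7 explains where the method stops.

## 1. Notation and statement of the results

We first fix the labelling of characters and collect the properties of support varieties which will be used.

### 1.1. Notation

Let $\mathcal O$ be a complete discrete valuation ring with uniformizer $\pi$ and residue field $k$. Its fraction field $K$ has characteristic zero and splits all the groups considered. For an $\mathcal O$-module $X$, put $\bar X=k\otimes_{\mathcal O}X$. All modules are finitely generated, and $\boxtimes$ denotes the outer tensor product.

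Write $V_G$ for the cohomological variety of a finite group $G$, and $c_G(M)=\dim V_G(M)$ for the complexity of $M$. A subgroup $H\le G$ gives a finite map $\operatorname{res}^*\colon V_H\to V_G$, whose image is denoted $V_{G,H}$. If $E$ is an elementary abelian $\ell$-group of rank $r$, then $V_E\cong k^r$, so $V_{G,E}$ is irreducible of dimension $r$. Let $V_E^+$ be the complement in $V_E$ of the subspaces $V_{E'}$ with $E'<E$.

The following facts are standard; see [Ben, Ch. 5] and [AS].

- **(V1)** $V_H(M)=(\operatorname{res}^*)^{-1}V_G(M)$. In particular, $c_H(M)\le c_G(M)$.
- **(V2)** $V_G(\operatorname{Ind}_H^GN)=\operatorname{res}^*V_H(N)$. If $M$ is relatively $H$-projective, then $V_G(M)=\operatorname{res}^*V_H(M)$.
- **(V3)** $V_{G\times H}(M\boxtimes N)=V_G(M)\times V_H(N)$.
- **(V4)** $V_G(M)$ is the union of the sets $\operatorname{res}^*(V_E^+\cap V_E(M))$, taken over the elementary abelian $\ell$-subgroups $E$.
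- **(V5)** The support $V_G(N,M)$ of $\operatorname{Ext}^\bullet_{kG}(N,M)$ lies in $V_G(N)\cap V_G(M)$. The union of these supports over all simple $N$ is $V_G(M)$.

Put $G_n=GL_n(q)$. If $L$ is a Levi complement of a parabolic subgroup $LU$, write ${}^*R_LM=M^U$ for Harish-Chandra restriction. Since $|U|$ is prime to $\ell$, this functor is exact, commutes with reduction modulo $\pi$, and gives a direct summand of $M|_L$. Harish-Chandra induction from $G_a\times G_b$ to $G_{a+b}$ is written $M\circ N$.

Each monic irreducible polynomial $f\ne t$ in $\mathbb F_q[t]$, of degree $d$ say, labels a cuspidal character $\chi_f$ of $G_d$. The irreducible constituents of $\chi_f\circ\cdots\circ\chi_f$ ($m$ factors) are the *primary* characters $\chi_{f,\lambda}$, $\lambda\vdash m$. The unipotent characters are $\chi_\lambda=\chi_{t-1,\lambda}$. By [Gr1, Ze], the Harish-Chandra restriction of $\chi_{f,\lambda}$ to $G_a\times G_b$ is zero unless $d\mid a$, in which case
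$$
{}^*R_{G_a\times G_b}\chi_{f,\lambda}=\sum_{\mu\vdash a/d,\ \nu\vdash b/d}\langle s_\lambda,s_\mu s_\nu\rangle\,\chi_{f,\mu}\boxtimes\chi_{f,\nu}. \tag{1.1.1}
$$
Here $s_\lambda$ is the Schur function. Every irreducible character of $G_n$ has the form
$$
\chi=\chi_{f_1,\lambda^1}\circ\cdots\circ\chi_{f_r,\lambda^r}, \tag{1.1.2}
$$
with the $f_i$ distinct.

By a *Specht lattice* for $\chi$ we mean a lattice $X_1\circ\cdots\circ X_r$, where $X_i$ is **any** lattice affording $\chi_{f_i,\lambda^i}$. The Specht modules of [Ja, DJ] are reductions of such lattices, and so are their duals.

When $\ell\mid q^a-1$, let $Z_a$ be the subgroup of order $\ell$ in $\mathbb F_{q^a}^\times\le G_a$. The $e$-weight of a partition $\lambda$ is denoted $w_e(\lambda)$; thus $w_1(\lambda)=|\lambda|$.

### 1.2. The main theorems

Let $\chi$ be as in (1.1.2). Put $d_i=\deg f_i$, let $e_i$ be the order of $q^{d_i}$ modulo $\ell$, and set $w_i=w_{e_i}(\lambda^i)$. Embed $(Z_{d_ie_i})^{w_i}$ block diagonally in $G_{d_i|\lambda^i|}$, completing with an identity block. Define
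$$
E_\chi=\prod_{i=1}^r(Z_{d_ie_i})^{w_i}\le G_n .
$$

**Theorem 1.2.1.** *Let $G=GL_n(q)$, let $\ell$ be any prime not dividing $q$, and let $X$ be a Specht lattice for the irreducible character $\chi$. Then*
$$
V_G(\bar X)=V_{G,E_\chi}\qquad\text{and}\qquad c_G(\bar X)=w_1+\cdots+w_r .
$$
*In particular, if $X$ is any lattice affording $\chi_\lambda$ and $e$ is the order of $q$ modulo $\ell$, then $c_G(\bar X)=w_e(\lambda)$.*

For the classical groups a restriction on $\ell$ is needed.

**Assumption 1.2.2.** The prime $\ell\nmid q$ is odd, and one of the following holds.

- (i) $\Gamma_n$ is $Sp_{2n}(q)$ or $SO_{2n+1}(q)$, the order of $q$ modulo $\ell$ is odd, and $\delta=1$.
- (ii) $\Gamma_n$ is $GU_{2n}(q)$ or $GU_{2n+1}(q)$, the order of $-q$ modulo $\ell$ is even, and $\delta=2$.

These are the *linear* primes for $\Gamma_n$. The unipotent characters of $\Gamma_n$ in a given Harish-Chandra series are labelled by the characters of a Weyl group of type $B_m$, and hence by bipartitions $(\alpha,\beta)$ of $m$.

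**Theorem 1.2.3.** *Let $\Gamma=\Gamma_n$ and $\ell$ satisfy Assumption 1.2.2, and let $e$ be the order of $q^\delta$ modulo $\ell$. Let $X$ be any lattice affording a unipotent character with label $(\alpha,\beta)$, and let $D$ be a defect group of its block. Then*
$$
V_\Gamma(\bar X)=V_{\Gamma,D}\qquad\text{and}\qquad c_\Gamma(\bar X)=w_e(\alpha)+w_e(\beta).
$$

Return now to $G=GL_n(q)$, with $e$ the order of $q$ modulo $\ell$. The unipotent characters in a block of $G$ are labelled by partitions with a common $e$-core $\kappa$ and a common $e$-weight $w$. Put $E_w=(Z_e)^w$, so that $V_{E_w}=k^w$, and let
$$
\mathcal A=\{x\in k^w:\ x_i=0\text{ for some }i,\ \text{ or }\ x_i^e=x_j^e\text{ for some }i\ne j\}.
$$
For $e>1$ this is the reflection arrangement of $G(e,1,w)$.

The restrictions $\chi_\mu^\circ$ of the unipotent characters of the block to $\ell$-regular elements form a $\mathbb Z$-basis for its generalized Brauer characters [DJ]. With $p_e$ denoting the power sum, put
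$$
\rho(\mu)=\langle s_\mu,\;p_e^{\,w}s_\kappa\rangle. \tag{1.2.1}
$$

**Theorem 1.2.4.** *Let $N$ be a simple $kG$-module in a unipotent block of weight $w$, with Brauer character $\sum_\mu a_\mu\chi_\mu^\circ$.*

- *(a) Either $V_G(N)=V_{G,E_w}$, or $V_G(N)\subseteq\operatorname{res}^*\mathcal A$.*
- *(b) If $\sum_\mu a_\mu\rho(\mu)\neq0$, then $V_G(N)=V_{G,E_w}$.*

The sum in (b) only has to be a nonzero integer, and it may be divisible by $\ell$.

## 2. Upper bounds

In this section we bound the variety of a lattice with primary character. When $\ell\nmid q^d-1$, the defect group gives the correct bound. In the other case it can be too large, and we use Harish-Chandra restriction instead.

### 2.1. Detection on Levi subgroups

The following lemma is a familiar coprime action argument.

**Lemma 2.1.1.** *Let $\mathbb F_q^n=W_1\oplus\cdots\oplus W_r$ and $L=\prod GL(W_i)$. Let $E\le L$ be an elementary abelian $\ell$-subgroup with $\operatorname{Hom}_E(W_i,W_j)=0$ for $i\ne j$. Then, for every $kG_n$-module $M$,*
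$$
V_E^+\cap V_E(M)=V_E^+\cap V_E({}^*R_LM).
$$

*Proof.* Write the unipotent radical as $U=U_1\cdots U_{r-1}$, where $U_j\cong\operatorname{Hom}(W_{j+1}\oplus\cdots\oplus W_r,W_j)$. Each product $U_1\cdots U_j$ is normal in $LU$. Put $M_0=M$ and $M_j=M^{U_1\cdots U_j}$.

The abelian $\ell'$-group $U_j$ acts on $M_{j-1}$. Decomposing into weight spaces gives
$$
M_{j-1}=M_j\oplus\bigoplus_{\theta\ne1}(M_{j-1})_\theta ,
$$
where $\theta$ runs over the nontrivial homomorphisms $U_j\to k^\times$. By hypothesis, $E$ has no nontrivial fixed point on $U_j$. By Maschke's theorem, it fixes no nontrivial $\theta$. So the second summand is a direct sum of $kE$-modules induced from proper subgroups, and by (V2) its variety misses $V_E^+$. The lemma follows by induction on $j$. ∎

### 2.2. Blocks

Fix $f$ of degree $d$, and let $e$ be the order of $q^d$ modulo $\ell$. Suppose that $e>1$, so that $\ell$ is odd and the roots of $f$ have order prime to $\ell$. We need two results of Fong and Srinivasan.

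- **(B1)** [FS1] If $w=w_e(\lambda)$, then a Sylow $\ell$-subgroup of $GL_{ew}(q^d)\le G_{dew}\le G_{d|\lambda|}$ is a defect group of the block of $\chi_{f,\lambda}$.
- **(B2)** [FS2] The hook characters $\chi_{f,(e-j,1^j)}$, $0\le j<e$, lie in one block of $G_{de}$, which has cyclic defect group. Its Brauer tree is a line with $e+1$ vertices. The hook characters occupy $e$ consecutive vertices, in the order of $j$. The remaining vertex is at an end, and it is the exceptional vertex if there is one.

### 2.3. The bound for primary characters

We now allow $e=1$ as well.

**Proposition 2.3.1.** *Let $X$ afford $\chi=\chi_{f,\lambda}$, and put $G=G_{d|\lambda|}$. Then $V_G(\bar X)\subseteq V_{G,E_\chi}$.*

*Proof.* *Case 1: $e>1$.* By (B1), (V2) and (V4), it suffices to show that every elementary abelian $\ell$-subgroup $E$ of $GL_{ew}(q^d)$ is conjugate to a subgroup of $(Z_{de})^w$.

A nontrivial simple $\mathbb F_{q^d}E$-module is a copy of $\mathbb F_{q^{de}}$ on which $E$ acts through a homomorphism to $Z_{de}$. It has dimension $e$. Hence the fixed space of $E$ on the natural module also has dimension divisible by $e$. The natural module is therefore a sum of $w$ copies of $\mathbb F_{q^{de}}$, on each of which $E$ acts through $Z_{de}$, as required.

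*Case 2: $e=1$.* Let $E\le G$ be elementary abelian with $V_E^+\cap V_E(\bar X)\ne\varnothing$. Let $W$ be an isotypic component of the natural $\mathbb F_qE$-module, and let $W'$ be the sum of the other components. If $W'\neq0$, then Lemma 2.1.1 shows that ${}^*R_{GL(W)\times GL(W')}\bar X\ne0$, and so $d\mid\dim W$. This divisibility is clear if $W'=0$.

Since $\ell\mid q^d-1$, each simple $\mathbb F_qE$-module occurs in $\mathbb F_{q^d}$ for a suitable homomorphism $E\to Z_d$. The resulting module $\mathbb F_{q^d}$ is isotypic of dimension $d$, so $W$ is a sum of copies of it. Thus $E$ is conjugate to a subgroup of $(Z_d)^{|\lambda|}=E_\chi$. Now apply (V4). ∎

## 3. Brauer trees with an end vertex removed

This section contains the homological part of the argument. It uses only the shape of the tree in (B2).

### 3.1. The setting

Let $H$ be a finite group. Let $B$ be a block of $\mathcal OH$ with nontrivial cyclic defect group and Brauer tree
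$$
\chi_1\ \overset{S_1}{\text{———}}\ \chi_2\ \overset{S_2}{\text{———}}\ \cdots\ \text{———}\ \chi_e\ \overset{S_e}{\text{———}}\ \chi_{e+1}.
$$
Here $\chi_1,\dots,\chi_e$ are irreducible, while $\chi_{e+1}$ is either irreducible or the sum of the exceptional characters. The projective cover $P_i$ of $S_i$ over $\mathcal O$ affords $\chi_i+\chi_{i+1}$.

By Green's theorem [Gr2], there are exact sequences of lattices
$$
0\to Y_{j+1}\to F_j\to Y_j\to0\qquad(j\ge0), \tag{3.1.1}
$$
periodic with period $2e$, such that
$$
(F_0,\dots,F_{2e-1})=(P_e,\dots,P_1,P_1,\dots,P_e).
$$
The lattices $Y_0,\dots,Y_{2e-1}$ afford, in order,
$$
\chi_{e+1},\ \chi_e,\ \dots,\ \chi_2,\ \chi_1,\ \chi_2,\ \dots,\ \chi_e .
$$
Thus $F_\bullet$ is a projective resolution of $Y:=Y_0$.

Let $\varepsilon\in KH$ be the sum of the central idempotents of $\chi_1,\dots,\chi_e$. Define
$$
\Lambda=B\varepsilon,\qquad A=\bar\Lambda,\qquad S=S_e .
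$$
The algebra $A$ is a quotient of $\bar B$, and its simple modules are $S_1,\dots,S_e$.

For a projective $B$-module $P$ we have $\Lambda\otimes_BP=\varepsilon P$. Clearly $\varepsilon P_i=P_i$ for $i<e$. The sublattice $Y_{2e}$ of $F_{2e-1}=P_e$ is pure and affords $\chi_{e+1}$, so it is the kernel of $\varepsilon$ on $P_e$. Hence
$$
\varepsilon P_e\cong Y_{2e-1}. \tag{3.1.2}
$$

### 3.2. An Euler characteristic

Put $T_i=Y_{e+i-1}$ for $1\le i\le e$. This is a $\Lambda$-lattice affording $\chi_i$. We have $\bar T_1=S_1$, and for $i>1$ the composition factors of $\bar T_i$ are $S_i$ and $S_{i-1}$. So the classes $[\bar T_i]$ form a basis of the Grothendieck group of $A$, and
$$
[S]=\sum_{i=1}^e(-1)^{e-i}[\bar T_i]. \tag{3.2.1}
$$

Fix $w\ge1$. For an $A^{\otimes w}$-module $M$, write
$$
[M]=\sum_{i_1,\dots,i_w} m_{i_1\dots i_w}\,[\bar T_{i_1}\boxtimes\cdots\boxtimes\bar T_{i_w}],
$$
and define
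$$
\omega(M)=\sum_{i_1,\dots,i_w}(-1)^{i_1+\cdots+i_w}m_{i_1\dots i_w}.
$$
If $M$ is the reduction of a $\Lambda^{\otimes w}$-lattice, then $m_{i_1\dots i_w}$ is the multiplicity of $\chi_{i_1}\boxtimes\cdots\boxtimes\chi_{i_w}$ in its character.

**Lemma 3.2.1.** *The algebra $A^{\otimes w}$ has finite global dimension, and*
$$
\sum_{j\ge 0}(-1)^j\dim\operatorname{Ext}^j_{A^{\otimes w}}(S^{\boxtimes w},M)=(-1)^{ew}\,\omega(M).
$$

*Proof.* By (3.1.2), $T_e$ is projective over $\Lambda$. For $i<e$, the sequence (3.1.1) reads $0\to T_{i+1}\to P_i\to T_i\to0$. So each $T_i$ has a finite projective resolution over $\Lambda$, which reduces to one for $\bar T_i$ over $A$. By induction on $i$, each $S_i$ has finite projective dimension over $A$. The first assertion follows by tensoring resolutions.

Apply $\operatorname{Hom}_\Lambda(-,T_j)$ to the finite resolution of $T_i$. The result is a bounded complex of free $\mathcal O$-modules, so its Euler characteristic may be computed over either $k$ or $K$. Since $K\otimes\Lambda$ is split semisimple,
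$$
\sum_a(-1)^a\dim\operatorname{Ext}^a_A(\bar T_i,\bar T_j)=\delta_{ij}.
$$
The formula now follows from (3.2.1), the Künneth theorem, and additivity in both variables. ∎

### 3.3. Splitting the resolution

Complexes in this subsection are graded homologically, and $[1]$ raises degrees by one.

**Lemma 3.3.1.** *There is a bounded complex $Q$ of projective $A$-modules such that*

- *(a) $A\otimes_{\bar B}\bar F_\bullet\cong\bigoplus_{j\ge0}Q[2ej]$ as complexes;*
- *(b) $H_0(Q)\cong H_1(Q)\cong S$, and $H_i(Q)=0$ for all other $i$.*

*Proof.* The image of the differential $F_{2e}\to F_{2e-1}$ is $Y_{2e}$, which is killed by $\varepsilon$. By periodicity, $\varepsilon F_\bullet$ is the direct sum of the shifts $R[2ej]$, $j\geq0$, of the complex
$$
R=(\varepsilon F_{2e-1}\to F_{2e-2}\to\cdots\to F_1\to\varepsilon F_0).
$$
So (a) holds with $Q=\bar R$.

By (3.1.2), the complex $R$ is obtained by splicing the exact sequence
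$$
0\to Y_{2e-1}\to F_{2e-2}\to\cdots\to F_1\to Y_1\to0
$$
with the map $Y_1\to\varepsilon F_0$. This map is injective, because $\varepsilon$ acts as the identity on $Y_1$. Thus $R$ is a resolution of
$$
C=\varepsilon F_0/Y_1\cong\Lambda\otimes_BY .
$$
Both $\varepsilon F_0$ and $Y_1$ afford $\chi_e$, so $C$ has finite length. By the universal coefficient theorem, the only homology groups of $Q$ are
$$
H_0(Q)=C/\pi C,\qquad H_1(Q)=\ker(\pi\colon C\to C).
$$

The module $C/\pi C=A\otimes_{\bar B}\bar Y$ is nonzero, since the $A$-module $S$ is a quotient of $\bar Y$. It is a quotient of $\bar Y$, all of whose composition factors are isomorphic to $S$. It is also a quotient of $\overline{\varepsilon P_e}$, in which $S$ has multiplicity one. Hence $C/\pi C\cong S$.

Finally, the kernel and cokernel of an endomorphism of a module of finite length have the same composition factors. Therefore $H_1(Q)\cong S$. ∎

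### 3.4. The lower bound

We regard $A^{\otimes w}$-modules as modules for the group $H^w$.

**Proposition 3.4.1.** *Let $M$ be an $A^{\otimes w}$-module.*

- *(a) There is a polynomial $h_M(t)$ with nonnegative integer coefficients such that*
$$
\sum_{j\ge0}\dim\operatorname{Ext}^j_{kH^w}(\bar Y^{\boxtimes w},M)\,t^j=\frac{h_M(t)}{(1-t^{2e})^w}.
$$
- *(b) If $h_M\ne0$, then $c_{H^w}(M)\ge w$.*
- *(c) If $\omega(M)\ne0$, then $h_M\ne0$.*

*Proof.* (a) The Ext groups are the cohomology of
$$
\operatorname{Hom}_{kH^w}(\bar F_\bullet^{\boxtimes w},M)=\operatorname{Hom}_{A^{\otimes w}}\big((A\otimes_{\bar B}\bar F_\bullet)^{\boxtimes w},M\big).
$$
By Lemma 3.3.1(a), this is a direct sum of copies of the finite complex $\operatorname{Hom}_{A^{\otimes w}}(Q^{\boxtimes w},M)$. There is one copy for each $(j_1,\dots,j_w)\in\mathbb N^w$, shifted by $2e(j_1+\cdots+j_w)$. Take $h_M$ to be the Poincaré polynomial of the cohomology of this finite complex.

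(b) If $h_M\neq0$, then $h_M(1)>0$, so the series in (a) has a pole of order $w$ at $t=1$. Hence $V_{H^w}(\bar Y^{\boxtimes w},M)$ has dimension $w$. Now use (V5).

(c) Suppose that $h_M=0$. For $0\le j\le w$, put $Q_{(j)}=S^{\boxtimes j}\boxtimes Q^{\boxtimes(w-j)}$ and
$$
\mathcal E_j^i=\operatorname{Hom}_{D^b(A^{\otimes w})}(Q_{(j)},M[i])\qquad(i\in\mathbb Z).
$$
Our assumption says that $\mathcal E_0^\bullet=0$. Moreover, $\mathcal E_j^i=0$ for all $i<0$, because $Q_{(j)}$ lies in nonnegative homological degrees.

Lemma 3.3.1(b) gives an exact triangle $S[1]\to Q\to S\to S[2]$. Placing it in position $j+1$ gives an exact triangle
$$
Q_{(j+1)}[1]\to Q_{(j)}\to Q_{(j+1)}\to Q_{(j+1)}[2].
$$
If $\mathcal E_j^\bullet=0$, the long exact sequence shows that $\mathcal E_{j+1}^{i-2}\cong\mathcal E_{j+1}^{i}$ for every integer $i$. These groups vanish for negative $i$, so $\mathcal E_{j+1}^\bullet=0$.

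By induction, $\mathcal E_w^\bullet=\operatorname{Ext}^\bullet_{A^{\otimes w}}(S^{\boxtimes w},M)$ is zero. Lemma 3.2.1 then gives $\omega(M)=0$. ∎

The next result will be needed only for simple modules.

**Proposition 3.4.2.** *If $h_M=0$, then every point $(x_1,\dots,x_w)\in(V_H)^w$ of $V_{H^w}(M)$ has some $x_i=0$.*

*Proof.* Let $x$ be a point with all $x_i\ne0$. Call a tuple $(N_1,\dots,N_w)$ of $\bar B$-modules *null* if
$$
x\notin V_{H^w}(N_1\boxtimes\cdots\boxtimes N_w,\,M).
$$
The tuple $(\bar Y,\dots,\bar Y)$ is null by hypothesis. A tuple with a projective entry is null by (V3) and (V5).

With all but one entry fixed, the null condition has the two-out-of-three property for short exact sequences in the remaining entry. By (3.1.1), we may therefore replace an entry $\bar Y$ of a null tuple by any $\bar Y_j$, in particular by any $\bar T_i$. By induction on $i$, we may then replace it by any $S_i$.

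Doing this in each position in turn shows that every tuple of simple $\bar B$-modules is null. By (V5), $x\notin V_{H^w}(M)$. ∎

## 4. Proof of Theorem 1.2.1

We first treat primary characters, and then pass to the general case by Harish-Chandra induction.

### 4.1. Rim hooks

Let $\lambda$ have $e$-core $\kappa$ and $e$-weight $w$. Consider the ways of reducing $\lambda$ to $\kappa$ by removing $w$ rim $e$-hooks in succession. The parity of the sum of the leg lengths is the same for all of them [JK, §2.7]. Let $\sigma(\lambda)\in\{\pm1\}$ be the corresponding sign.

By the Murnaghan–Nakayama rule, $\langle s_\lambda,p_e^{\,a}s_\nu\rangle=0$ if $a>w$, and also if $a=w$ and $\nu\ne\kappa$. In the notation of (1.2.1),
$$
\sigma(\lambda)\rho(\lambda)>0, \tag{4.1.1}
$$
since the left side is the number of such removal sequences. We shall also use the identity
$$
p_e=\sum_{j=0}^{e-1}(-1)^js_{(e-j,1^j)}. \tag{4.1.2}
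$$

### 4.2. Primary characters

**Proposition 4.2.1.** *Let $X$ afford $\chi=\chi_{f,\lambda}$, and put $G=G_{d|\lambda|}$. Then $V_G(\bar X)=V_{G,E_\chi}$.*

*Proof.* Let $e$ be the order of $q^d$ modulo $\ell$, and let $\lambda$ have $e$-core $\kappa$ and $e$-weight $w$. The variety $V_{G,E_\chi}$ is irreducible of dimension $w$. By Proposition 2.3.1, it is enough to prove that $c_G(\bar X)\ge w$. We may assume that $w\geq1$.

*Case 1: $e>1$.* Put $H=G_{de}$ and $L=H^w\times G_{d|\kappa|}$. Let $B$ be the block of $\mathcal OH$ described in (B2). Restrict ${}^*R_LX$ to $H^w$, and let $X'$ be its component in the block $B^{\otimes w}$.

By (1.1.1), each irreducible constituent of the character of $X'$ is an outer product of characters $\chi_{f,\mu}$ lying in $B$. These are the hook characters, since the other partitions of $e$ are $e$-cores. So the end vertex $\chi_{e+1}$ does not occur in any factor, and $X'$ is a $\Lambda^{\otimes w}$-lattice. Using (1.1.1) and (4.1.2), we obtain
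$$
\omega(\bar X')=\pm\sum_{\nu\vdash|\kappa|}\chi_{f,\nu}(1)\,\langle s_\lambda,p_e^{\,w}s_\nu\rangle=\pm\,\chi_{f,\kappa}(1)\,\rho(\lambda). \tag{4.2.1}
$$
The sign depends only on the orientation of the tree and on $w$.

By (4.1.1), this number is nonzero. Proposition 3.4.1 now gives $c_{H^w}(\bar X')\ge w$. Since $\bar X'$ is a direct summand of $\bar X|_{H^w}$, we conclude from (V1) that $c_G(\bar X)\ge w$.

*Case 2: $e=1$.* Now $w=|\lambda|$. Put $L=(G_d)^w$. Then ${}^*R_LX$ affords a positive multiple of $\chi_f^{\boxtimes w}$.

Let $C$ be a lattice affording $\chi_f$. Cuspidal characters of $G_d$ remain irreducible modulo $\ell$ [Ja, BDK], so $\bar C^{\boxtimes w}$ is simple. By Nakayama's lemma, the map $\mathcal OL\to\operatorname{End}_{\mathcal O}(C^{\boxtimes w})$ is surjective. Hence ${}^*R_LX$ is a lattice over this matrix algebra, and so is a direct sum of copies of $C^{\boxtimes w}$.

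The dimension of $\bar C$ is $\prod_{i=1}^{d-1}(q^i-1)$. It is not divisible by the $\ell$-part of $|G_d|$, because $\ell\mid q^d-1$. Therefore $\bar C$ is not projective. By (V3) and (V1),
$$
c_G(\bar X)\ge c_L(\bar C^{\boxtimes w})\ge w. \qquad ∎
$$

### 4.3. The general case

Let $X=X_1\circ\cdots\circ X_r$ be a Specht lattice for the character (1.1.2). Let $P=LU$ be the corresponding parabolic subgroup, and put $M=\bar X_1\boxtimes\cdots\boxtimes\bar X_r$. Proposition 4.2.1 and (V3) give $V_L(M)=V_{L,E_\chi}$.

Inflate $M$ to $P$. Since $|P:L|$ is prime to $\ell$, it is relatively $L$-projective, so $V_P(M)=V_{P,E_\chi}$ by (V2). As $\bar X=\operatorname{Ind}_P^GM$, a second application of (V2) gives $V_G(\bar X)=V_{G,E_\chi}$. The rank of $E_\chi$ is $w_1+\cdots+w_r$, and Theorem 1.2.1 is proved. ∎

## 5. Classical groups at linear primes

At a linear prime, the defect groups of unipotent blocks lie in Levi subgroups of general linear type. This allows the preceding argument to be repeated.

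### 5.1. Blocks and branching

Keep the notation of Theorem 1.2.3, and put $w=w_e(\alpha)+w_e(\beta)$. We use the following known results.

- **(C1)** A defect group $D$ is a Sylow $\ell$-subgroup of the factor $GL_{ew}(q^\delta)$ of the Levi subgroup $GL_{ew}(q^\delta)\times\Gamma_{n-ew}$. See [FS1, FS3, CE].
- **(C2)** Within a Harish-Chandra series, Harish-Chandra restriction corresponds to restriction of characters of the relative Weyl group to its parabolic subgroups. This is the comparison theorem of Howlett and Lehrer [HL].

Let $H=GL_e(q^\delta)$ and $L=H^w\times\Gamma_{n-ew}$. Write $\psi_{\gamma,\eta}$ for the unipotent character of $\Gamma_{n-ew}$ with label $(\gamma,\eta)$ in the series determined by the same cuspidal character. By (C2), the character of ${}^*R_LX$ is a sum of characters $\chi_{\mu^1}\boxtimes\cdots\boxtimes\chi_{\mu^w}\boxtimes\psi_{\gamma,\eta}$. The multiplicity of such a character is the coefficient of $s_\alpha(\mathbf x)s_\beta(\mathbf y)$ in
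$$
s_{\mu^1}(\mathbf x,\mathbf y)\cdots s_{\mu^w}(\mathbf x,\mathbf y)\,s_\gamma(\mathbf x)\,s_\eta(\mathbf y), \tag{5.1.1}
$$
where $\mathbf x$ and $\mathbf y$ are two sets of variables.

### 5.2. Proof of Theorem 1.2.3

As in Case 1 of Proposition 2.3.1, every elementary abelian $\ell$-subgroup of $GL_{ew}(q^\delta)$ is conjugate into one fixed subgroup of rank $w$. (That argument does not require $e>1$.) By (C1), $V_{\Gamma,D}$ is therefore irreducible of dimension $w$. It contains $V_\Gamma(\bar X)$ by (V2), so it suffices to show that $c_\Gamma(\bar X)\ge w$. We may assume that $w\geq 1$.

If $e=1$, then $H^w$ is a torus of $\ell$-rank $w$ which acts trivially on the nonzero lattice ${}^*R_LX$. The bound follows from (V1).

Suppose that $e>1$. Let $B$ be the principal block of $\mathcal OH$, and let $X'$ be the $B^{\otimes w}$-component of the restriction of ${}^*R_LX$ to $H^w$. As before, $X'$ is a $\Lambda^{\otimes w}$-lattice. By (5.1.1) and (4.1.2),
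$$
\omega(\bar X')=\pm\sum_{\gamma,\eta}\psi_{\gamma,\eta}(1)\sum_{a+b=w}\binom wa\langle s_\alpha,p_e^{\,a}s_\gamma\rangle\langle s_\beta,p_e^{\,b}s_\eta\rangle .
$$
By Section 4.1, a term can be nonzero only if $a=w_e(\alpha)$, $b=w_e(\beta)$, and $\gamma,\eta$ are the $e$-cores of $\alpha,\beta$. This single term is nonzero by (4.1.1). Proposition 3.4.1 and (V1) complete the proof. ∎

## 6. Simple modules

Proposition 3.4.1 does not require $M$ to lift to characteristic zero. We now apply it to the simple modules in a unipotent block of $G=GL_n(q)$.

### 6.1. Proof of Theorem 1.2.4

Let the block have core $\kappa$ and weight $w$, and put $E=E_w$. We have $V_G(N)\subseteq V_{G,E}$. For $e>1$ this follows as in Case 1 of Proposition 2.3.1. For $e=1$, all elementary abelian $\ell$-subgroups are diagonalizable, so $V_{G,E}=V_G$.

By (V1), it follows that $V_G(N)=\operatorname{res}^*V_E(N)$. Also, $V_G(N)=V_{G,E}$ as soon as $c_G(N)\ge w$. We may assume that $w\ge1$.

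Put $H=G_e$ and $L=H^w\times G_{|\kappa|}$. The module $N$ is a composition factor of $\bar X$ for some lattice $X$ affording a unipotent character. Hence ${}^*R_LN$ is a subquotient of ${}^*R_L\bar X$. This has two consequences.

- If $e=1$, the torus $L$ acts trivially on ${}^*R_LN$. So $c_G(N)\ge w$ whenever ${}^*R_LN\ne0$.
- If $e>1$, the component $M$ of $({}^*R_LN)|_{H^w}$ in the principal block is an $A^{\otimes w}$-module. Each other nonzero component lies in a block of defect zero in at least one factor.

*(a)* Suppose that $x\in V_E(N)\setminus\mathcal A$. Let $E'\le E$ be the subgroup with $x\in V_{E'}^+$. The natural module decomposes under $L$ as $W_1\oplus\cdots\oplus W_w\oplus W_0$. The group $E'$ acts trivially on $W_0$, and it acts on $W_i=\mathbb F_{q^e}$ through the projection $\theta_i\colon E'\to Z_e$.

Since $x_i\ne0$, the homomorphism $\theta_i$ is nontrivial, and so $W_i$ is a nontrivial simple $\mathbb F_qE'$-module. An isomorphism $W_i\cong W_j$ with $i\neq j$ would give $\theta_j=\theta_i^{q^a}$ for some $a$. This would imply $x_j=q^ax_i$, and hence $x_i^e=x_j^e$, which is excluded. Lemma 2.1.1 therefore applies, and $x\in V_E({}^*R_LN)$.

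If $e=1$, this shows that ${}^*R_LN\ne0$, and we are done. Suppose that $e>1$. As all $x_i$ are nonzero, $x$ does not lie in the variety of a component having a factor of defect zero. So $x\in V_E(M)$. Proposition 3.4.2 gives $h_M\ne0$, and Proposition 3.4.1(b) gives $c_G(N)\ge w$.

*(b)* If $e=1$, then $\sum a_\mu\rho(\mu)=\dim{}^*R_LN$, and the claim follows. If $e>1$, then (4.2.1) and additivity give
$$
\omega(M)=\pm\chi_\kappa(1)\sum_\mu a_\mu\rho(\mu)\ne0 .
$$
Now apply Proposition 3.4.1. ∎

### 6.2. Simple modules with generic character

Let $e>1$. By [DJ], the decomposition matrix of the unipotent characters of $G$ is that of the $q$-Schur algebra over $k$, up to transposing the labels. Let $\mathbf D_0$ be the corresponding matrix for the $q$-Schur algebra at a complex primitive $e$th root of unity. We say that $N$ has *generic character* if its vector $(a_\mu)$ is a row of $\mathbf D_0^{-1}$. This holds for every simple module in a block whose adjustment matrix is the identity.

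**Corollary 6.2.1.** *If $N$ has generic character, then $V_G(N)=V_{G,E_w}$ and $c_G(N)=w$.*

*Proof.* Up to transposing the labels, $\mathbf D_0$ is the value at $v=1$ of the matrix $(d_{\lambda\mu}(v))$ of the canonical basis of the Fock space [VV]. Let $(c_{\lambda\mu}(v))$ be the inverse matrix. We use two known properties.

- The $c_{\lambda\mu}(-v)$ are parabolic Kazhdan–Lusztig polynomials [LT], and so have nonnegative coefficients [KT].
- One has $d_{\lambda\mu}(-v)=\sigma(\lambda)\sigma(\mu)d_{\lambda\mu}(v)$ [Ta]. The same identity then holds for $c_{\lambda\mu}(v)$.

Together these give $\sigma(\lambda)\sigma(\mu)c_{\lambda\mu}(1)\ge0$. Transposition multiplies every $\sigma(\mu)$ in the block by $(-1)^{(e-1)w}$. So the nonzero numbers $a_\mu\sigma(\mu)$ all have the same sign. By (4.1.1), $\sum a_\mu\rho(\mu)\ne0$, and Theorem 1.2.4(b) applies. ∎

## 7. Comparison with the symmetric groups

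We close by indicating the limits of the method.

### 7.1. The missing vertex

The Brauer tree of the principal $p$-block of $\mathfrak S_p$ is a line whose $p$ vertices are all hook characters. Each of them can occur in the restriction of a Specht module, so in general no differential of Green's resolution vanishes. For $GL_e(q)$, the tree has one additional vertex, and Lemma 3.3.1 depends on it.

This difference is reflected in the answers. For odd $p$, the module $S^{(p^p)}$ has complexity less than its weight [He], although $\rho((p^p))\neq 0$. Similarly, the simple module $D^{(p+1,1^{p-1})}$ has weight two and complexity one [LiT].

### 7.2. Other lattices

For primary characters, Theorem 1.2.1 applies to every lattice. For general characters, the restriction to Specht lattices cannot be removed.

Suppose that $\ell\mid q-1$ and $\ell^2\nmid q-1$. Let $\theta$ be a character of $\mathbb F_q^\times$ of order $\ell$, and consider the irreducible character
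$$
\chi=1\circ\theta\circ\cdots\circ\theta^{\ell-1}
$$
of $GL_\ell(q)$. Its Specht module has complexity $\ell$ by Theorem 1.2.1.

On the other hand, $\chi$ is fixed by multiplication with $\theta(\det)$. By Clifford theory, it is induced from the kernel $J$ of this linear character. Every elementary abelian $\ell$-subgroup of $J$ is diagonalizable and lies in $SL_\ell(q)$, so it has rank at most $\ell-1$. By (V2), a lattice for $\chi$ which is induced from $J$ has a reduction of complexity at most $\ell-1$.
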